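\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{{\mathbf 1}}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem-A}{Theorem~A}
\newtheorem*{theorem-B}{Theorem~B}
\newtheorem*{theorem-C}{Theorem~C}
\newtheorem*{corollary-D}{Corollary~D}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tensor networks, reflections and positivity}
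\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete contraction of tensors and their complex
conjugates is nonnegative for all values of the tensors if and only if
its graph can be cut into two halves which are mirror images of each
other. Connected contractions without such a cut satisfy no inequalities
at all: their values can be prescribed independently. We deduce that a
string diagram which always evaluates to a positive semidefinite operator
has the form $E^\dagger E$, and that a diagram which always defines a
positive map is completely positive or completely copositive. As an
application, we determine which local unitary multi-invariants of
multipartite quantum states are nonnegative.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
Contractions of tensors along the edges of a graph appear in many parts
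of mathematics and physics. They span the polynomial invariants of
unitary groups, they are the interactions of random tensor models, and in
quantum information theory they are the replica partition functions from
which measures of multipartite entanglement are built. In the last two
settings one needs to know their sign. An interaction has to be bounded
below, and a replica partition function has to be positive if its
logarithm is to be an entropy.

There is one evident reason for a contraction to be nonnegative. If the
graph consists of two conjugate halves glued along corresponding legs,
then its value is the squared norm of the tensor defined by one half. We
call such graphs {\em doubles}. In the theory of tensor models this
symmetry is used as the definition of a positive interaction
\cite{Riv,LR}. In entanglement theory it is known as a {\em reflecting
cut}, and it underlies the construction of entanglement monotones in
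\cite{GJK,GJ}.

In this paper we answer the converse question: can a contraction be
nonnegative for any other reason? For matrices, where a connected graph
is a cycle and the contraction is the trace of a word, the question goes
back to Lieb and to Hillar and Johnson \cite{JH}. It was settled recently
by Garbe and Wei \cite{GW}, who showed that the trace of a word is always
nonnegative only if the word is a cyclic shift of some $LL^*$. For
tensors of higher order we know of no earlier criterion. The problem is
the tensor counterpart of the positive graph conjecture \cite{ACHLL},
which concerns homomorphism densities and is not treated here.

We write $Z_G(T)$ for the value of a closed network $G$ in a
representation $T$, that is, for a choice of finite-dimensional Hilbert
spaces and tensors. The same tensor may occur at many vertices of $G$,
conjugated or not. Precise definitions are given in \S\ref{networks}. Our
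main results are the following two theorems.

\begin{theorem-A}
A closed network $G$ satisfies $Z_G(T)\geq 0$ for all representations $T$
if and only if it is a double. If $G$ is connected and is not a double,
then $Z_G(T)<0$ for some $T$ whose tensors have integer entries.
\end{theorem-A}

In Theorem~B, $\overline G$ denotes the network obtained from $G$ by
conjugating all its vertices, so that $Z_{\overline G}=\overline{Z_G}$.

\begin{theorem-B}
Let $G_1,\ldots,G_s$ be connected closed networks, none of them a double,
such that $G_i$ is isomorphic neither to $G_j$ nor to $\overline G_j$ for
$i\neq j$. Put $K_i:=\R$ if $G_i\cong\overline G_i$, and $K_i:=\C$
otherwise. Then for every $(z_1,\ldots,z_s)\in K_1\times\cdots\times K_s$
there is a representation $T$ with
\[
Z_{G_i}(T)=z_i,\qquad 1\leq i\leq s.
\]
\end{theorem-B}

It matters that Theorem~A is about a single network. Nonnegative linear
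combinations of networks need not be sums of squares, already for traces
of matrices \cite{KS}.

Hasegawa, Hofmann and Plotkin \cite{HHP} and Selinger \cite{Sel} proved
that finite-dimensional representations decide {\em equality} of
networks. The next theorem says that they also decide {\em positivity}. A
network with inputs and matching outputs is called a {\em square} if it
has the form $E^\dagger E$ for some network $E$.

\begin{theorem-C}
Let $N$ be a network which defines, in each representation $T$, an
operator $Z_N(T)$ on a tensor product $X_1\ot\cdots\ot X_m$, the factors
corresponding to a partition of the inputs of $N$. Then
\[
\langle s_1\ot\cdots\ot s_m,\ Z_N(T)(s_1\ot\cdots\ot s_m)\rangle\geq0
\]
for all $T$ and all $s_j\in X_j$ if and only if $N$ becomes a square
after transposing some of the $m$ factors. In particular, $Z_N(T)$ is
positive semidefinite for all $T$ if and only if $N$ is a square.
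\end{theorem-C}

As an application, consider the {\em multi-invariants}
\[
Z_\sigma(\Psi)=\langle\Psi^{\ot k},\
(\sigma_1\ot\cdots\ot\sigma_q)\Psi^{\ot k}\rangle
\]
of a $q$-partite state $\Psi$, where the permutation $\sigma_a$ acts on
the $k$ copies of the $a$th party. The R\'enyi multi-entropy of
\cite{GKS} is, up to a factor, the logarithm of the multi-invariant
$Z_n^{(q)}$ whose copies are indexed by $(\Z/n)^{q-1}$ and whose
permutations are the $q-1$ unit translations and the identity.

\begin{corollary-D}
A multi-invariant with a connected graph is nonnegative on all states, in
all local dimensions, if and only if its graph has a reflecting cut.
Otherwise it is negative on a state with real amplitudes. In particular,
$Z_n^{(q)}$ is nonnegative on all states if and only if $n\leq2$ or
$q\leq 2$.
\end{corollary-D}

Negative values of some of the tripartite invariants $Z^{(3)}_n$ were
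known before, see \cite{Tas}. Our representations have very large
dimension, and we make no claim about positivity in a fixed dimension.

The proofs start from the representation which \cite{HHP,Sel} build out
of a network itself. In it the value of $G$ is a sum over certain
self-maps of $G$, which we call {\em folds}. It is easy to give all
bijective folds a negative weight. The difficulty is that the remaining
folds may outweigh them, as they must when $G$ is a double. Maps of this
kind play a similar role for homomorphism densities in \cite{ACHLL,CL}.
We remove the unwanted folds by {\em parity tests} against a second,
random fold. Linear algebra over $\F_2$ provides the tests, unless some
edge admits a pair of folds which preserve the distance to it, and such a
pair is a reflection.

\smallskip

The paper is organized as follows.

In \S\ref{networks} we define networks, their representations and
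doubles, and record the elementary operations on representations.

In \S\ref{folds} we study folds and prove Proposition~\ref{negative},
the connected case of Theorem~A. This is the main step.

In \S\ref{values} we deduce Theorem~B and then Theorem~A in general.

In \S\ref{open} we turn to networks with legs, prove Theorem~C and its
consequence for positive maps, and prove Corollary~D.

\section{Networks}\label{networks}

\subsection{Closed networks and their values}
A {\em signature} consists of a set of {\em colours} and a set of {\em
generators}. Each generator $g$ has a nonempty finite set $P_g$ of {\em
ports}, and these sets are disjoint for different generators. Each port
$p$ has a colour $c(p)$ and a direction $o(p)\in\{+1,-1\}$. We fix a
signature once and for all.

\begin{definition}
A {\em closed network} $G$ consists of the following data.
\begin{itemize}
\item[(i)] A finite set $V$ of vertices. Each vertex $x$ has a {\em
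label} $g(x)$, which is a generator, and a {\em sign}
$\eps(x)\in\{+1,-1\}$. The {\em flags} of $G$ are the pairs $(x,p)$ with
$p\in P_{g(x)}$. The flag $(x,p)$ has colour $c(p)$ and direction
$\eps(x)o(p)$.
\item[(ii)] A partition of the set of flags into pairs, called {\em
edges}. The two flags of an edge have the same colour and opposite
directions.
\item[(iii)] Finitely many coloured circles without vertices.
\end{itemize}
\end{definition}

Loops, multiple edges and directed cycles are allowed. Thus closed
networks are the decorated graphs without legs which span a free
(coloured) wheeled PROP \cite{MMS} on the generators and their adjoints,
or the closed diagrams of \cite{Sel}. Isomorphisms preserve all the data,
in particular the ports. A {\em connected} network is understood to have
at least one vertex and no circles. The network $\overline G$ is obtained
by changing all signs.

\begin{definition}
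A {\em representation} $T$ consists of a finite set $I_c$ for each colour
$c$ and a function $T_g:\prod_{p\in P_g}I_{c(p)}\to\C$ for each generator
$g$. The {\em value} of a closed network without circles is
\[
Z_G(T):=\sum_{i}\ \prod_{x\in V}T_{g(x)}^{\eps(x)}(i|_x).
\]
Here $i$ assigns to each edge of colour $c$ an element of $I_c$, the
tuple $i|_x$ lists the indices of the edges containing the flags of $x$,
and $T^{+1}_g:=T_g$, $T^{-1}_g:=\overline{T_g}$. Each circle of colour
$c$ multiplies the value by $|I_c|$.
\end{definition}

One should think of $I_c$ as an orthonormal basis of a Hilbert space.

\subsection{Operations on representations}
The {\em tensor product} $T\ot T'$ has index sets $I_c\times I'_c$ and
tensors $T_g\ot T'_g$. The {\em direct sum} $T\oplus T'$ has index sets
$I_c\sqcup I'_c$. Its tensors restrict to $T_g$ and $T'_g$ and vanish on
mixed tuples of indices. The {\em conjugate} $\overline T$ has tensors
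$\overline{T_g}$. The {\em trivial} representation $\one$ has one-point
index sets and all tensors equal to~$1$. For every closed network,
\begin{equation}\label{mult}
\begin{gathered}
Z_G(T\ot T')=Z_G(T)Z_G(T'),\qquad Z_G(\one)=1,\\
Z_G(\overline T)=\overline{Z_G(T)}=Z_{\overline G}(T),
\end{gathered}
\end{equation}
and for every connected one,
\begin{equation}\label{add}
Z_G(T\oplus T')=Z_G(T)+Z_G(T').
\end{equation}
Enlarging the index sets and extending the tensors by zero does not
change the value of a connected network.

The following lemma is essentially contained in \cite{HHP,Sel}. We recall
the proof, since we will elaborate its construction in \S\ref{negval}.

\begin{lemma}\label{independent}
The functions $Z_G$, where $G$ runs over the isomorphism classes of
connected closed networks, are linearly independent over $\C$.
\end{lemma}

\begin{proof}
Let $\sum_Gc_GZ_G=0$ be a finite relation and let $H$ be one of the
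networks in it. Let $I_c$ be the set of edges of $H$ of colour $c$. For a
vertex $w$ of $H$, let $\delta_w$ be the elementary tensor whose index at
a port $p$ is the edge containing $(w,p)$. Put
$T_g:=\sum_{g(w)=g}a_w\delta_w$ with complex parameters $a_w$.

Then $Z_G(T)$ is a polynomial in the $a_w$ and $\overline a_w$. It has
one term for each label-preserving map from the vertices of $G$ to those
of $H$ which takes the two flags of every edge into a common edge.
Consider the monomial which contains $a_w$ once for each positive vertex
of $H$ and $\overline a_w$ once for each negative one. The maps which
contribute to it are bijective and preserve signs, so they are the
isomorphisms $G\to H$. Hence $c_H\,|\mathrm{Aut}(H)|=0$.
\end{proof}

\subsection{Doubles}

\begin{definition}\label{double}
A {\em reflection} of a closed network $G$ is a decomposition
$V=A\sqcup B$ together with a label-preserving bijection $r:A\to B$ such
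that
\begin{itemize}
\item[(i)] for $x,y\in A$, the flags $(x,p)$ and $(y,q)$ form an edge if
and only if $(rx,p)$ and $(ry,q)$ do,
\item[(ii)] every edge between $A$ and $B$ has the form
$\{(x,p),(rx,p)\}$, and
\item[(iii)] $\eps(rx)=-\eps(x)$ for all $x\in A$.
\end{itemize}
A network which has a reflection is a {\em double}.
\end{definition}

Circles play no role in this definition. The edges in (ii) are the {\em
cut edges}. Let $F$ be the function of the indices of the cut edges
obtained by contracting the tensors in $A$. Contracting the tensors in
$B$ gives $\overline F$, so $Z_G(T)$ equals $\sum_j|F(j)|^2$ times the
contribution of the circles. Thus {\em doubles have nonnegative values}.
A disjoint union of doubles is a double, and so is $H\sqcup\overline H$
for any $H$.

\begin{example}
Let $\rho$ be the reduced density matrix of two parties of a tripartite
state and $\rho^\Gamma$ its partial transpose. The network of
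$\Tr(\rho^\Gamma)^3$ is the complete bipartite graph $K_{3,3}$. It is
isomorphic to its conjugate, so its value is real, but it is not a
double. Indeed, three vertices of $K_{3,3}$ are joined to the other three
by at least five edges, while (ii) allows at most three cut edges in a
simple graph on six vertices.
\end{example}

\section{Folds}\label{folds}

Throughout this section $G$ is a connected closed network with vertex set
$V$, and $\dist$ denotes the graph distance on $V$.

\subsection{The monoid of folds}

\begin{definition}
A {\em fold} of $G$ is a label-preserving map $\varphi:V\to V$ such that,
for every edge $\{(x,p),(y,q)\}$, the flags $(\varphi x,p)$ and
$(\varphi y,q)$ belong to the same edge.
\end{definition}

Folds need not preserve signs. There are two possibilities for the flags
$(\varphi x,p)$ and $(\varphi y,q)$. Either they are the two flags of an
edge, or they coincide. In the second case $p=q$ and
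$\varphi x=\varphi y$, and we say that $\varphi$ {\em creases} the edge.
It follows that folds do not increase distances and that they form a
finite monoid under composition. We denote this monoid by $M$.

An edge is {\em foldable} if it has the form $\{(v,p),(v',p)\}$. Its ends
$v$ and $v'$ are then distinct, and we put
\[
M(v,v'):=\{\psi\in M\ |\ \psi v=\psi v'=v\}.
\]
If a fold $\psi$ fixes $v$, then $(\psi v',p)$ belongs to the given edge,
so $\psi v'\in\{v,v'\}$. The same holds with $v$ and $v'$ interchanged.
Therefore
\begin{equation}\label{exactlyone}
\mbox{$\psi$ fixes exactly one of $v,v'$}\ \Longleftrightarrow\
\psi\in M(v,v')\cup M(v',v).
\end{equation}

\begin{lemma}\label{idempotent}
If $\varphi\in M$ is not bijective, then $\varphi^k\in M(v,v')$ for some
$k\geq1$ and some foldable edge with ends $v,v'$.
\end{lemma}

\begin{proof}
Since $M$ is finite, some power $\pi=\varphi^k$ is idempotent. The fixed
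points of $\pi$ form its image, a nonempty proper subset of $V$. As $G$
is connected, there is an edge $\{(v,p),(v',q)\}$ with $\pi v=v$ and
$\pi v'\neq v'$. The flag $(\pi v',q)$ belongs to this edge and differs
from $(v',q)$. Hence it equals $(v,p)$.
\end{proof}

\subsection{Taut folds}
Fix a foldable edge with ends $v,v'$ and put
\[
d(x):=\min\{\dist(x,v),\dist(x,v')\},\qquad x\in V.
\]
A fold $\psi\in M(v,v')\cup M(v',v)$ maps $\{v,v'\}$ into itself, so
$d(\psi x)\leq d(x)$ for all $x$. We call $\psi$ {\em taut} if
$d(\psi x)=d(x)$ for all $x$.

\begin{lemma}\label{taut}
If both $M(v,v')$ and $M(v',v)$ contain a taut fold, then $G$ is a
double.
\end{lemma}

\begin{proof}
The {\em itinerary} of a walk in $G$ is the list of the ports through
which it leaves and enters vertices. Each flag lies in exactly one edge.
So a walk is determined by its itinerary and its first vertex, and also
by its itinerary and its last vertex. A fold which creases no edge of a
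walk takes it to a walk with the same itinerary.

Let $\alpha\in M(v,v')$ and $\beta\in M(v',v)$ be taut, and put
\[
A:=\{x\ |\ \dist(x,v)=d(x)\},\qquad B:=\{x\ |\ \dist(x,v')=d(x)\}.
\]
Then $A\cup B=V$. By a {\em geodesic to $x$} we mean a walk of length
$d(x)$ from $v$ or $v'$ to $x$. Let $\gamma$ be a geodesic to $x$. If
$\alpha$ creased one of its edges, we would have $d(\alpha x)<d(x)$.
Therefore $\alpha\gamma$ is the walk from $v$ with the itinerary of
$\gamma$. It is a geodesic to $\alpha x$, and in particular
$\alpha x\in A$. Likewise $\beta\gamma$ is the walk from $v'$ with the
itinerary of $\gamma$. It is a geodesic to $\beta x$, and $\beta x\in B$.

If $x\in A$, we may choose $\gamma$ starting at $v$. Then
$\alpha\gamma=\gamma$ and $\alpha\beta\gamma=\gamma$. This and the
symmetric argument give
\[
\alpha x=\alpha\beta x=x\quad(x\in A),\qquad
\beta y=\beta\alpha y=y\quad(y\in B).
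\]
If $x$ belonged to both $A$ and $B$, the walks $\gamma$ and $\beta\gamma$
would have the same itinerary and the same last vertex, but different
first vertices. Hence $V=A\sqcup B$, and $r:=\beta|_A$ is a
label-preserving bijection $A\to B$ with inverse $\alpha|_B$. We check
the conditions of Definition~\ref{double}.

(i) Let $\{(x,p),(y,q)\}$ be an edge with $x,y\in A$. The flags $(rx,p)$
and $(ry,q)$ belong to the same edge because $\beta$ is a fold, and they
are distinct because $r$ is injective. So they form an edge. The converse
follows in the same way using $\alpha$.

(ii) Let $\{(x,p),(y,q)\}$ be an edge with $x\in A$ and $y\in B$. Since
$\beta y=y$, the flag $(rx,p)$ belongs to this edge. It differs from
$(x,p)$, so it equals $(y,q)$.

(iii) The two flags of the chosen foldable edge have the same port and
opposite directions. So $\eps(v')=-\eps(v)$, and $v'=rv$. For an edge
$\{(x,p),(y,q)\}$ one has $\eps(x)\eps(y)=-o(p)o(q)$, so the product of
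the signs of the two ends of a walk depends only on its itinerary.
Applying this to $\gamma$ and $\beta\gamma$ gives
$\eps(v)\eps(x)=\eps(v')\eps(rx)$ for all $x\in A$.
\end{proof}

A {\em weight} is a function $\omega:V\to\Z_{\geq0}$. For a fold $\psi$
we put
\[
\omega(\psi):=\sum_{x\in V}\omega(\psi x),\qquad
M_\omega:=\{\psi\in M\ |\ \omega(\psi)\geq\omega(\id)\}.
\]

\begin{lemma}\label{weight}
Suppose that $G$ is not a double. Then for every foldable edge with ends
$v,v'$ there is a weight $\omega$ such that $M_\omega$ is disjoint from
$M(v,v')\cup M(v',v)$.
\end{lemma}

\begin{proof}
The statement is symmetric in $v$ and $v'$, so by Lemma~\ref{taut} we may
assume that $M(v,v')$ contains no taut fold. Define
\[
\omega(v):=1,\qquad\omega(x):=|V|\,d(x)\ \mbox{ for }x\neq v.
\]
With $D:=\sum_xd(x)$ we have $\omega(\id)=|V|D+1$, and in general
\[
\omega(\psi)=|V|\sum_xd(\psi x)+|\psi^{-1}(v)|.
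\]
Let $\psi\in M(v,v')\cup M(v',v)$. If $\psi$ is not taut, then
$\omega(\psi)\leq|V|(D-1)+|V|=|V|D$. If $\psi$ is taut, then only $v$ and
$v'$ could be mapped to $v$. But $\psi\in M(v',v)$ maps both of them to
$v'$, so $\omega(\psi)=|V|D$. In both cases $\omega(\psi)<\omega(\id)$.
\end{proof}

\subsection{Parity tests}
For a function $f:V\times V\to\F_2$ and folds $\varphi,\psi$ put
\[
f[\varphi,\psi]:=\sum_{x\in V}f(\varphi x,\psi x)\ \in\ \F_2.
\]
A {\em test} is a pair $(\omega,f)$ consisting of a weight and such a
function. The next proposition says that every non-bijective fold can be
told from the identity by a test.

\begin{proposition}\label{test}
Suppose that $G$ is not a double and that $\varphi\in M$ is not
bijective. Then there is a test $(\omega,f)$ such that
\begin{itemize}
\item[(a)] $f[\id,\psi]=0$ for all $\psi\in M_\omega$, and
\item[(b)] $f[\varphi,\psi]=1$ for at least one $\psi\in M_\omega$.
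\end{itemize}
\end{proposition}

\begin{proof}
Choose $k$, $v$ and $v'$ as in Lemma~\ref{idempotent}, and choose
$\omega$ for this edge as in Lemma~\ref{weight}. Consider the
$\F_2$-vector space with basis $V\times V$ and its elements
\[
[\psi]:=\sum_{x\in V}(x,\psi x),\qquad\psi\in M.
\]
Let $U$ be the span of the $[\psi]$ with $\psi\in M_\omega$, and let
$\Lambda$ be the linear operator given by $\Lambda(x,y):=(\varphi x,y)$.

\smallskip
\noindent{\em Claim. The subspace $U$ is not invariant under $\Lambda$.}
\smallskip

Let $h$ be the linear functional which adds the coefficients of $(v,v)$
and $(v',v')$. Then $h([\psi])=1$ precisely when $\psi$ fixes exactly one
of $v,v'$. By (\ref{exactlyone}) and the choice of $\omega$, the
functional $h$ vanishes on $U$. On the other hand $[\id]\in U$, while
\[
\Lambda^k[\id]=\sum_{x\in V}(\varphi^kx,x)
\]
contains $(v,v)$ and does not contain $(v',v')$. Thus
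$\Lambda^k[\id]\notin U$, which proves the claim.

By the claim, $\Lambda[\psi_0]\notin U$ for some $\psi_0\in M_\omega$.
Choose a linear functional $f$ with $f(U)=0$ and $f(\Lambda[\psi_0])=1$,
and regard it as a function on the basis $V\times V$. Since
$f[\id,\psi]=f([\psi])$ and $f[\varphi,\psi]=f(\Lambda[\psi])$, it has
properties (a) and (b).
\end{proof}

\subsection{A negative value}\label{negval}
We now show that tests can be carried out by tensors. For a test
$\tau=(\omega,f)$, a positive integer $t$ and a fold $\varphi$, put
\[
W_\tau(\varphi):=\sum_{\psi\in M,\ f[\varphi,\psi]=0}t^{\omega(\psi)}.
\]

\begin{lemma}\label{realize}
Let $\tau_j=(\omega_j,f_j)$, $1\leq j\leq N$, be tests, let $t$ be a
positive integer and let $a:V\to\Z$ be a function. Then there is a
representation $T$ with integer entries such that
\[
Z_G(T)=2^N\sum_{\varphi\in M}\ \prod_{x\in V}a(\varphi x)\
\prod_{j=1}^NW_{\tau_j}(\varphi).
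\]
\end{lemma}

\begin{proof}
Let $E_c$ be the set of edges of $G$ of colour $c$ and let $e(w,p)$ be
the edge containing the flag $(w,p)$. Put
$I_c:=E_c^{N+1}\times\F_2^N$. For vertices $w_0,\ldots,w_N$, all labelled
$g$, and $s=(s_1,\ldots,s_N)\in\F_2^N$, let $\delta_{w_0,\ldots,w_N,s}$
be the elementary tensor whose index at the port $p\in P_g$ is
\[
(e(w_0,p),\ldots,e(w_N,p),s).
\]
Define
\[
T_g:=\sum_{w_0,\ldots,w_N,s}a(w_0)\prod_{j=1}^N
\left(t^{\omega_j(w_j)}(-1)^{s_jf_j(w_0,w_j)}\right)
\delta_{w_0,\ldots,w_N,s}.
\]
These tensors are real, so the signs of the vertices do not affect
$Z_G(T)$.

Expand $Z_G(T)$ by choosing one summand at each vertex. Such a choice
consists of label-preserving maps $\varphi,\psi_1,\ldots,\psi_N:V\to V$
and a map $s:V\to\F_2^N$. The chosen elementary tensors contract to $1$
if the two flags of every edge receive the same index, and to $0$
otherwise. The first case occurs exactly when $\varphi$ and all $\psi_j$
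are folds and $s$ takes equal values at adjacent vertices. Since $G$ is
connected, $s$ is then constant. Therefore
\[
Z_G(T)=\sum_{\varphi\in M}\ \prod_{x\in V}a(\varphi x)\ \prod_{j=1}^N
\Biggl(\sum_{\psi\in M}t^{\omega_j(\psi)}
\sum_{s_j\in\F_2}(-1)^{s_jf_j[\varphi,\psi]}\Biggr),
\]
and the expression in brackets equals $2W_{\tau_j}(\varphi)$.
\end{proof}

\begin{proposition}\label{negative}
If a connected closed network $G$ is not a double, then $Z_G(T)<0$ for a
representation $T$ with integer entries.
\end{proposition}

\begin{proof}
Let $m:=|M|$ and $t:=6m^3$, and let $M'\subset M$ be the set of
non-bijective folds.

{\bf Step 1.} For each $\theta\in M'$ choose a test
$\tau_\theta=(\omega_\theta,f_\theta)$ by applying Proposition~\ref{test}
to $\theta$. Put
\[
S_\theta:=\sum_{\psi\in M}t^{\omega_\theta(\psi)},\qquad
u_\theta(\varphi):=\frac{W_{\tau_\theta}(\varphi)}{S_\theta},\qquad
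\eta_\theta:=\frac{t^{\omega_\theta(\id)}}{S_\theta}.
\]
Thus $0\leq u_\theta(\varphi)\leq1$ and $0<\eta_\theta\leq1$. By property
(a), each term of $S_\theta$ which is missing from $W_{\tau_\theta}(\id)$
is at most $t^{\omega_\theta(\id)-1}$. By property (b), a term of size at
least $t^{\omega_\theta(\id)}$ is missing from $W_{\tau_\theta}(\theta)$.
Hence
\begin{equation}\label{gap}
u_\theta(\id)\geq1-\frac{m\eta_\theta}{t},\qquad
u_\theta(\theta)\leq1-\eta_\theta.
\end{equation}

{\bf Step 2.} Let $N_\theta:=\lceil2m/\eta_\theta\rceil$, so that
$2m\leq N_\theta\eta_\theta\leq3m$, and put
\[
u(\varphi):=\prod_{\theta\in M'}u_\theta(\varphi)^{N_\theta}\ \in\ [0,1].
\]
We use (\ref{gap}) and the inequality $\prod(1-y_i)\geq1-\sum y_i$, valid
for $y_i\in[0,1]$, to obtain
\begin{equation}\label{bounds}
u(\id)\geq1-\frac{3m^3}{t}=\frac12,\qquad
\sum_{\theta\in M'}u(\theta)\leq
\sum_{\theta\in M'}(1-\eta_\theta)^{N_\theta}\leq me^{-2m}<\frac12.
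\end{equation}

{\bf Step 3.} Let $a:V\to\Z$ be equal to $-1$ at one vertex and to $1$ at
all the others. Apply Lemma~\ref{realize} to the list in which each test
$\tau_\theta$ occurs $N_\theta$ times. Up to a positive factor, the
resulting value $Z_G(T)$ is
\[
\sum_{\varphi\in M}u(\varphi)\prod_{x\in V}a(\varphi x).
\]
The product equals $-1$ when $\varphi$ is bijective and $\pm1$ in
general. So the sum is at most $-u(\id)+\sum_{\theta\in M'}u(\theta)$,
which is negative by (\ref{bounds}).
\end{proof}

\section{Values of closed networks}\label{values}

\subsection{Proof of Theorem B (see \S 1)}
Consider the real vector space $K:=K_1\times\cdots\times K_s$ and its
subset
\[
S:=\{(Z_{G_1}(T),\ldots,Z_{G_s}(T))\ |\ \mbox{$T$ a representation}\}.
\]
By (\ref{mult}) and (\ref{add}), $S$ is closed under addition,
coordinatewise multiplication and conjugation. We have to show that
$S=K$.

{\bf Step 1.} {\em $S$ has an interior point.} By
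Lemma~\ref{independent}, applied to the networks $G_i$ and
$\overline G_i$, no nonzero real linear functional on $K$ vanishes on
$S$. Choose finitely many representations whose values span $K$, and
extend them by zero to common index sets. The tensors with these index
sets, for the generators occurring in the $G_i$, form a
finite-dimensional real vector space $X$. Evaluation is a polynomial map
$F:X\to K$ with $F(0)=0$ whose image spans $K$.

A functional which vanishes on the images of all differentials of $F$ is
constant on $F(X)$, and hence is zero. So there are points
$x_1,\ldots,x_k\in X$ such that the images of the differentials of $F$ at
these points span $K$. The map
\[
(y_1,\ldots,y_k)\longmapsto F(y_1)+\cdots+F(y_k)
\]
takes values in $S$ and is a submersion at $(x_1,\ldots,x_k)$.

{\bf Step 2.} {\em Every nonzero real linear functional is negative
somewhere on $S$.} Write the functional as $\ell(z)=\sum_j\re(c_jz_j)$
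with $c_j\in K_j$. By Step~1 there is $z\in S$ whose coordinates have
distinct nonzero absolute values. Among the indices $j$ with $c_j\neq0$,
let $i$ be the one with the largest $|z_j|$.

By Step~1 again, there is $u\in S$ with $\re(c_iu_i)\neq0$. By
Proposition~\ref{negative}, $S$ contains a point whose $i$th coordinate
is a negative real number. Multiplying $u$ by this point if necessary, we
may assume that $\re(c_iu_i)<0$. Then $u\,(z\overline z)^N\in S$, and
\[
\ell\bigl(u\,(z\overline z)^N\bigr)=\sum_j\re(c_ju_j)\,|z_j|^{2N}<0
\]
for large $N$.

{\bf Step 3.} A convex cone in $K$ different from $K$ lies in a closed
half-space. So, by Step~2, the convex cone generated by $S$ is $K$. It is
already generated by finitely many points $y_1,\ldots,y_k\in S$, since it
is enough to generate the vectors of a basis and their negatives.
Replacing the coefficients of a nonnegative combination of the $y_j$ by
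nearby positive integers, we see that every point of $K$ is within
distance $R:=\sum_j\|y_j\|$ of $S$.

Let $S$ contain the open ball with centre $b$ and radius $\delta$, and
choose an integer $N>R/\delta$. Given $z\in K$, write $z-Nb=y+e$ with
$y\in S$ and $\|e\|\leq R$. Then $b+e/N\in S$, and therefore
$z=y+N(b+e/N)\in S$. \hfill$\Box$

\subsection{Proof of Theorem A (see \S 1)}
We have seen that doubles have nonnegative values, and the second
assertion is Proposition~\ref{negative}. It remains to show that an
arbitrary closed network $G$ with nonnegative values is a double.

Let $G_1,\ldots,G_s$ represent, up to isomorphism and conjugation, the
connected components of $G$ which are not doubles. Let $m_i$ be the
number of components isomorphic to $G_i$. If $K_i=\C$, let $m_i'$ be the
number of components isomorphic to $\overline G_i$, and if $K_i=\R$, put
$m_i':=0$.

Let $z\in K_1\times\cdots\times K_s$. By Theorem~B there is $T$ with
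$Z_{G_i}(T)=z_i-1$ for all $i$. In the representation $T\oplus\one$, the
network $G_i$ has value $z_i$, while each circle and each component which
is a double has value at least $1$. It follows that
\[
\prod_{i=1}^sz_i^{m_i}\,\overline z_i^{\,m_i'}\geq0
\]
for all $z$. Hence $m_i$ is even when $K_i=\R$, and $m_i=m_i'$ when
$K_i=\C$. So the components which are not doubles can be arranged in
pairs $H\sqcup\overline H$, and $G$ is a disjoint union of doubles.
\hfill$\Box$

\begin{remark}
Invariants of real tensors under orthogonal groups are described by
networks without signs and directions. Theorems A and B hold for these
networks as well, with condition (iii) of Definition~\ref{double} omitted
and with all $K_i=\R$. The proofs are the same, because the tensors of
Lemma~\ref{realize} are real and signs enter \S\ref{folds} only in the
verification of (iii).
\end{remark}

\begin{remark}
Theorem~A makes nonnegativity of a connected network decidable in
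polynomial time. A reflection has at least one cut edge. Given that edge,
the involution $r\sqcup r^{-1}$ is found by following itineraries, and
one only has to check that the edges whose ends it exchanges separate the
network as required.
\end{remark}

\section{Open networks and applications}\label{open}

\subsection{Operator networks}
An {\em open network} is defined like a closed one, except that it has an
additional finite set of flags, the {\em legs}, which have colours and
directions but belong to no vertex. The edges partition the set of all
flags, so an edge may join two legs. The value $Z_E(T)$ of an open
network $E$ is a function of one index $i_\ell$ for each leg $\ell$. It
is the same sum as before, restricted to the assignments which give the
edge containing $\ell$ the index $i_\ell$. The conjugate $\overline E$ is
obtained by changing the signs of the vertices and the directions of the
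legs.

An {\em operator network} $N$ is an open network whose legs consist of a
set $L$ of {\em inputs} and a copy $L'=\{\ell'\ |\ \ell\in L\}$ of {\em
outputs}, where $\ell$ and $\ell'$ have the same colour and opposite
directions. Its value is a square matrix. A partition
$L=L_1\sqcup\cdots\sqcup L_m$ into nonempty subsets makes $Z_N(T)$ an
operator on $X_1\ot\cdots\ot X_m$, where $X_j$ is the Hilbert space with
orthonormal basis $\prod_{\ell\in L_j}I_{c(\ell)}$. For
$J\subset\{1,\ldots,m\}$, the {\em partial transpose} $N^J$ is obtained
by interchanging the names of $\ell$ and $\ell'$ for all $\ell\in L_j$,
$j\in J$.

\begin{definition}
Let $E$ be an open network with legs $L\sqcup Y$. The operator network
$E^\dagger E$ is obtained by gluing $E$ and $\overline E$ along the two
copies of $Y$. Operator networks of this form are {\em squares}.
\end{definition}

The value of $E^\dagger E$ is the positive semidefinite matrix with
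entries $\sum_j\overline{Z_E(i',j)}\,Z_E(i,j)$.

\subsection{Proof of Theorem C (see \S 1)}
The expectation of $Z_N(T)$ in a product vector $s_1\ot\cdots\ot s_m$
equals the expectation of $Z_{N^J}(T)$ in the product vector in which
$s_j$ is replaced by $\overline s_j$ for $j\in J$. So it is nonnegative
if $N^J$ is a square.

Conversely, suppose that all these expectations are nonnegative. Add to
the signature new generators $s_1,\ldots,s_m$, where $s_j$ has the set of
ports $L_j$. Turn the legs in $L_j$ into the flags of a new vertex $y_j$
with label $s_j$ and sign $+1$. Turn the corresponding outputs into the
flags of a new vertex $y_j'$ with label $s_j$ and sign $-1$. The values
of the resulting closed network are exactly the expectations in question.
By Theorem~A it has a reflection $r:A\to B$.

The only vertices labelled $s_j$ are $y_j$ and $y'_j$, so one of them
lies in $A$ and is mapped to the other by $r$. Put
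$J:=\{j\ |\ y_j\in B\}$. The flags of the new vertices in $A$ are then
the inputs of $N^J$, and $r$ matches each of them with the corresponding
output. Now form an open network $E$ from the half $A$ as follows. Turn
the flags of the new vertices back into legs. End each cut edge in a new
leg. For each circle of $N$, add an edge of the same colour joining two
new legs. By Definition~\ref{double}, the same procedure applied to $B$
gives $\overline E$. Hence $N^J=E^\dagger E$.

For $m=1$ we may interchange $A$ and $B$ so that $J$ is empty, which
gives the last assertion. If $N$ has no legs, the last assertion follows
in the same way from Theorem~A applied to $N$ itself. \hfill$\Box$

\subsection{Positive maps}
A linear map $\Phi$ from operators on $X_1$ to operators on $X_2$ is
encoded by its Choi matrix, an operator on $X_1\ot X_2$. The map is
positive if and only if this operator has nonnegative expectation in all
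product vectors \cite{Jam}, and it is completely positive if and only if
this operator is positive semidefinite \cite{Choi}. It is {\em completely
copositive} if its composition with transposition is completely positive.
In general there are many positive maps of neither kind. This does not
happen for maps given by a single network.

\begin{corollary}
Let $\Phi_T$ be the linear map with Choi matrix $Z_N(T)$, where $N$ is an
operator network with inputs $L_1\sqcup L_2$. If $\Phi_T$ is positive for
all $T$, then either it is completely positive for all $T$, or it is
completely copositive for all~$T$.
\end{corollary}

\begin{proof}
Apply Theorem~C with $m=2$. Transposing both factors preserves positive
semidefiniteness. So $|J|\in\{0,2\}$ gives the first alternative and
$|J|=1$ gives the second.
\end{proof}

\subsection{Proof of Corollary D (see \S 1)}
Take the signature with one generator, which has $q$ ports of distinct
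colours and equal directions. Its closed networks without circles are the
bipartite graphs in which each vertex meets one edge of each colour. We
call the positive vertices white and the negative ones black. The values
of these networks are the multi-invariants, and a reflection of a
connected network is a reflecting cut in the sense of \cite{GJK}. Since
$Z_\sigma$ is homogeneous, normalizing the state does not change its
sign. The first two assertions thus follow from Theorem~A.

Let $e_1,\ldots,e_{q-1}$ be the standard basis of $(\Z/n)^{q-1}$ and put
$e_q:=0$. The graph of $Z_n^{(q)}$ has a white and a black vertex for
each $x\in(\Z/n)^{q-1}$. Its edge $(x,b)$ has colour $b$ and joins the
white vertex $x$ to the black vertex $x+e_b$. The graph is connected. For
$n=1$ or $q=1$ it has two vertices, for $n=2$ it is the $q$-dimensional
cube, and for $q=2$ it is a $2n$-gon. All these are doubles.

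Let $n,q\geq3$ and suppose that the graph has a reflection. After a
translation we may assume that $(0,a)$ is a cut edge for some colour $a$.
The reflection defines a colour-preserving involution of the graph which
exchanges the ends of this edge. By connectedness there is only one such
involution. It sends the vertex $x$ of either shade to the vertex $e_a-x$
of the other shade. An edge is a cut edge exactly when its ends are
exchanged, so
\begin{equation}\label{cutedge}
\mbox{$(x,b)$ is a cut edge}\ \Longleftrightarrow\ 2x=e_a-e_b.
\end{equation}
Choose two further colours $b,c$ and put $u:=e_a-e_b$, $w:=e_a-e_c$.
These two elements are part of a basis of $(\Z/n)^{q-1}$. The edges
\[
(0,a),\quad(u,b),\quad(u,c),\quad(u-w,a),\quad(u-w,b),\quad(0,c)
\]
form a hexagon. For the last five of them, condition (\ref{cutedge})
reads
\[
u=0,\qquad 2u=w,\qquad 2(u-w)=0,\qquad u=2w,\qquad w=0,
\]
and each of these equations is false for $n\geq3$. So the hexagon
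contains exactly one cut edge. This is impossible, since a closed walk
passes between the two halves an even number of times. \hfill$\Box$

\begin{remark}
The same graphs index the interactions of random tensor models. Let $G$
be connected, isomorphic to $\overline G$, with more than two vertices,
and not a double. By Theorem~B, $Z_G$ takes both signs once the dimension
is large enough, so $\|\Psi\|^2+\lambda Z_G(\Psi)$ is then unbounded
below for every real $\lambda\neq0$. Thus the interactions with an axis
of symmetry studied in \cite{LR} are the only single connected
interactions which are stable in all dimensions.
\end{remark}

\end{document}
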